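\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\D}{\check{D}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\len}{len}
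\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Fr}{Fr}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1:}}

\title{Algebraic Cycle Loci and the Reduction of the Hodge Locus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f : X \to S$ be a smooth projective family over a finitely generated ring $R \subset \C$, and suppose that its cohomology in some degree has $\Q$-simple monodromy and level at least three. We show that, over a dense open subset of $\Spec R$, a subvariety of positive period dimension in a geometric fibre of $S$ has non-maximal monodromy if and only if it lies in the reduction of the Hodge locus of positive period dimension. This turns a non-density criterion of Urbanik into an exact description, and removes its hypotheses of ordinarity, semisimplicity and full orthogonal or symplectic monodromy. For products of such families we show that the only new loci in positive characteristic are partial Frobenius twists of those in characteristic zero.
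\end{abstract}

\tableofcontents

\section{Introduction}

Let $R \subset \C$ be a finitely generated ring, let $S$ be a smooth quasi-projective $R$-scheme with $S_\C$ connected, and let $f : X \to S$ be smooth and projective. Suppose $Z$ is a subvariety of a geometric fibre of $S \to \Spec R$. A family over $Z$ of algebraic cycles on powers of the fibres of $f$ gives a tensor invariant under the monodromy of $Z$. To locate the unexpected families of cycles, it therefore suffices to locate the subvarieties on which monodromy drops.

Over $\C$ this was done by Baldi, Klingler and Ullmo \cite[Thm.~1.5]{BKU}. For simple monodromy and level at least three, they show that the Hodge locus of positive period dimension is a proper closed subvariety. Urbanik \cite[Thms.~1.4--1.6]{Urb} proved an integral counterpart, in which one proper closed subscheme of $S$ contains cycle loci of all characteristics. For tensors his theorem makes three assumptions: the monodromy group of $S$ is the full orthogonal or symplectic group, the locus $Z$ is ordinary, and the stabilizer of the cycles is semisimple. Related methods were later used by Urbanik and Yang \cite{UY} to lift line bundles to characteristic zero.

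In this paper we remove all three assumptions, and we identify the closed subscheme as the Hodge locus itself. Thus at almost all primes the locus on which monodromy drops along positive-dimensional families is exactly the one visible over $\C$.

\subsection{Specialization Criteria}

Let $\V$ be the variation of Hodge structure on the full or primitive cohomology of $f$ in some degree. We also allow $\V$ to be a finite direct sum of such variations, coming from several families over $S$, which we call its \emph{summands}. Write $\bH_S$ for the identity component of the Zariski closure of its monodromy. The Lie algebra $\fh$ of $\bH_S$ is semisimple, and its $\Q$-simple ideals $\fh_1, \dots, \fh_n$ carry Hodge structures of weight zero \cite{And}. The \emph{level} of $\fh_i$ is the largest $j$ with $\fh_i^{j,-j} \neq 0$. Only one of the simple factors of $\fh_{i,\C}$ has to attain this value.

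Throughout, $k$ is an algebraically closed field with a homomorphism $R \to k$, and $\ell$ is any prime invertible in $k$. For an irreducible $k$-variety $Z$ mapping to $S_k$, let $\bH_Z$ be the identity component of the Zariski closure of the $\ell$-adic monodromy of $\V$ on the smooth locus of $Z$. Over $\C$ we use the same notation for its Betti form.

\begin{defn}
We say that $Z$ is \emph{exceptional} if $\dim \bH_Z < \dim \bH_S$.
\end{defn}

To \emph{enlarge} $R$ is to replace it by a larger finitely generated subring of $\C$. We do this whenever finitely many complex varieties, bundles or maps need models, or when a constructible property has to be spread out from the complex fibre. No enlargement will depend on $k$, $\ell$ or $Z$. For instance, by \cite{BBT} the period map of $\V$ is an algebraic morphism followed by a closed analytic immersion, and we may assume this morphism has a model $q : S \to T$.

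\subsubsection{The Case of Simple Monodromy}

\begin{thm}
\label{main}
Suppose that $\fh$ is $\Q$-simple of level at least three. Let $E_\C$ be the union of the exceptional subvarieties of $S_\C$ on which $q$ is not constant; this is a proper closed subvariety. After enlarging $R$, its closure $E \subset S$ has the following property. For every $k$ and every irreducible subvariety $Z \subset S_k$ with $\dim q(Z) > 0$,
\[ Z \text{ is exceptional} \iff Z \subset E_k . \]
\end{thm}

The variety $E_\C$ is the Hodge locus of positive period dimension of the variation $\fh$. That it is closed is due to \cite{BKU}, and our argument proves this again.

\begin{rem}
The set $E_\C$ is the union of the $Z$ with $0 < \dim \bH_Z < \dim \bH_S$. It is therefore stable under $\operatorname{Aut}(\C/R)$, and so is defined over the fraction field of the original ring. If $q$ is quasi-finite, the condition on $Z$ is just $\dim Z > 0$, and by Chevalley's theorem the enlargement can be replaced by inverting one element of $R$. For a number ring this discards finitely many primes.
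\end{rem}

For algebraic cycles we obtain the following. Write $\V^{a,b} = \V^{\otimes a} \otimes (\V^*)^{\otimes b}$, and similarly in other realizations.

\begin{cor}
\label{cycles}
In the situation of Theorem \ref{main}, let $Z \subset S_k$ be smooth and irreducible, with $\dim q(Z) > 0$ and $Z \not\subset E_k$. Then $\bH_S$ fixes the $\ell$-adic class in $\V^{a,b}$ of every family of algebraic cycles over $Z$. If $k = \overline{\mathbb{F}}_p$, then $\bH_S$ also fixes every global section over $Z$ of the crystalline realization of $\V^{a,b}$ on which Frobenius acts by a power of $p$.
\end{cor}

The second statement covers the classes that are only conjectured to be algebraic, as in \cite[Thm.~1.5]{Urb}. Nothing is assumed about the Newton polygon of $Z$, the degree of the tensors, or their stabilizer.

\begin{cor}
\label{hyp}
Let $S$ be the $\Z$-scheme of smooth hypersurfaces of degree $e$ in $\mathbb{P}^{j+1}$, and suppose their primitive cohomology has level at least three (for instance $j = 3$ and $e \geq 5$). For all large $p$, an irreducible subvariety of $S_{\overline{\mathbb{F}}_p}$ not contained in a $\mathrm{PGL}_{j+2}$-orbit has full symplectic or special orthogonal connected monodromy if and only if it is not contained in the reduction of $E$.
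\end{cor}

Neither the dimension hypothesis nor the level hypothesis can simply be omitted. Every point over $\overline{\mathbb{F}}_p$ carries its Frobenius as an extra tensor, and in level two the Noether--Lefschetz loci of surfaces are already dense over $\C$. In low level the method still applies if the period image is small. Here is an example.

\begin{thm}
\label{abelian}
The conclusion of Theorem \ref{main} also holds if $\V$ has weight one and rank $2g$, with $\bH_S = \mathrm{Sp}_{2g}$ and $\dim q(S_\C) \leq g-1$.
\end{thm}

The number $g - 1$ is the codimension of $\mathcal{A}_1 \times \mathcal{A}_{g-1}$ in $\mathcal{A}_g$. For the density of the Hodge locus in larger dimension, see \cite{KU}.

\subsubsection{The Case of Several Factors}

For general $n$ we assume that monodromy preserves each $\fh_i$, which is true on a finite \'etale cover. We fix morphisms $q_i : S \to T_i$ of separated $R$-schemes of finite type such that, for irreducible $Z \subset S_\C$,
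\begin{equation}
\label{P}
q_i \text{ is constant on } Z \iff \bH_Z \text{ acts trivially on } \fh_i .
\end{equation}
By the theorem of the fixed part, the period map of $\fh_i$ is such a morphism. When $n = 1$, so is $q$.

\begin{thm}
\label{several}
Suppose that each $\fh_i$ has level at least three, and is either absolutely simple or the monodromy algebra of a summand of $\V$. Let $E_\C$ be the union of the exceptional subvarieties of $S_\C$ on which no $q_i$ is constant. Then $E_\C$ is a proper closed subvariety. After enlarging $R$, a smooth irreducible $Z \subset S_k$ with $d(q_i|_Z) \neq 0$ for all $i$ is exceptional if and only if $Z \subset E_k$.
\end{thm}

The condition on differentials cannot be weakened to non-constancy. If $S_1$ is defined over $\Z[1/b]$, the graphs of the powers of Frobenius are exceptional and Zariski dense in $(S_1 \times S_1)_{\overline{\mathbb{F}}_p}$. For products, Frobenius is the only source of such examples.

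\begin{cor}
\label{products}
Let $X_i \to S_i$, for $1 \leq i \leq n$, be families over $\Z[1/b]$ which satisfy the hypotheses of Theorem \ref{main} and have quasi-finite period maps. Put $S = \prod S_i$, let $\V$ be the sum of the pulled back variations, and let $q_i$ be the projections. Suppose $k$ has sufficiently large characteristic, and let $\Fr_i$ be the $k$-linear Frobenius of $S_{i,k}$. Then an irreducible $Z \subset S_k$ with no constant projection is exceptional if and only if
\[ Z \subset (\Fr_1^{m_1} \times \dots \times \Fr_n^{m_n})(E_k) \quad \text{for some } m_1, \dots, m_n \geq 0 . \]
\end{cor}

We do not know whether the alternative ``absolutely simple or the monodromy algebra of a summand'' can be dropped from Theorem \ref{several}. It is automatic when $n=1$, and it enters only in Lemma \ref{conjugates}. We also give no explicit bound for the excluded primes.

\subsection{Flat Sections and Frobenius}

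We take from \cite{Urb} the idea of transporting the Ax--Schanuel theorem to characteristic $p$ by means of constructible sets of jets, and the use of Mazur's theorem to place Frobenius-invariant tensors in the Hodge filtration. In \cite{Urb} one then shows that the reduced tensors cut out a well-behaved subgroup modulo $p$. This is where ordinarity and semisimplicity are used.

We never form that subgroup. We consider one flat vector at a time, as Klingler and Otwinowska do over $\C$ in \cite{KO}. For each irreducible constituent $V$ of $\End(\fh_\C)$ we find an integer $a(V)$ such that, outside $E$, no flat vector of $V$ stays in $F^{a(V)+1}$ along a curve. Mazur's theorem turns this into an upper bound for the slopes of Frobenius on flat sections. A computation with roots gives $a(V) + a(V^*) < 0$ when a factor of level at least three acts on $V$. Flat sections of $V$ and of $V^*$ have opposite slopes, so there are none. The factors of lower level are then reached using companions.

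The computation with roots rests on a bound for the dimension $d$ of the period image. We show that $2d \leq h - 2$, where $h$ is the Coxeter number. Equality holds for quintic threefolds, where $d = 101$ and $h = 204$. Bounds for $d$ which are linear in the Hodge numbers were first obtained by Khelifa \cite{Khe}.

\section{Subvarieties of Flags Defined by Weights}
\label{flags}

In \S\S\ref{flags}--\ref{finite} we assume that the Zariski closure of the monodromy of $S_\C$ is connected.

\subsection{Period Maps}

Let $G = \prod G_i$ be the adjoint group of $\fh_\C = \bigoplus \fh_{i,\C}$. The Hodge decomposition of $\fh_\C$ at a base point is given by a cocharacter of $G$. Choose a maximal torus containing it, with root system $\Phi = \bigsqcup \Phi_i$ and a Weyl-invariant inner product. The cocharacter gives a linear function $\deg$ on $\mathbb{R}\Phi$. We choose the positive roots so that they have non-negative degree.

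For a representation $V$ of $G$, let $F_0^a V$ be the sum of the weight spaces of degree at least $a$. Let $\D = \prod \D_i$ be the flag variety $G \cdot F_0$. A flat trivialization over a ball $B \subset S(\C)$ gives a local period map $\psi = (\psi_i) : B \to \D$. The tangent space of $\D$ at $F_0$ is the sum of the root spaces for $-\alpha$ with $\deg \alpha > 0$. Those with $\deg \alpha = 1$ span a $G$-invariant distribution, to which $\psi$ is tangent by Griffiths transversality. Let $d_i \geq 1$ be the generic rank of $\psi_i$.

Call an irreducible $Z \subset S_\C$ \emph{moving} if $\bH_Z$ acts non-trivially on every $\fh_i$.

\begin{lem}
\label{countable}
There are countably many closed, moving, exceptional subvarieties of $S_\C$ such that every moving exceptional subvariety lies in one of them.
\end{lem}

\begin{proof}
The generic Mumford--Tate group of the variation $\fh$ is $\bH_S^{\mathrm{ad}}$, since it contains this group, is connected, and preserves the bracket. By \cite{And}, the image of $\bH_Z$ is normal in the generic Mumford--Tate group of $\fh|_Z$. If $Z$ is moving and contains a Hodge generic point, this image is therefore all of $\bH_S^{\mathrm{ad}}$. So a moving exceptional $Z$ lies in one of the countably many algebraic components of the Hodge locus of $\fh$ \cite{CDK}. That component is exceptional, and it is moving because it contains $Z$.
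\end{proof}

\begin{thm}[Bakker--Tsimerman \cite{BT}]
\label{AS}
Let $Y \subset \D$ be a closed irreducible algebraic subvariety, and let $A \subset \psi^{-1}(Y)$ be an irreducible locally closed analytic subset with $\codim_B A < \codim_{\D} Y$. Then $A$ lies in an exceptional subvariety of $S_\C$.
\end{thm}

Both statements concern only the variation $\fh$, and they hold equally with $\fh_i$ in its place.

\subsection{A Constraint from Transversality}

For $\nu \in \mathbb{R}\Phi$, let $Q_\nu \subset G$ be the parabolic subgroup whose roots are the $\alpha$ with $(\nu,\alpha) \geq 0$. Put $Y(\nu) = Q_\nu \cdot F_0$ and
\[ N(\nu) = \#\{ \alpha : \deg \alpha > 0,\ (\nu,\alpha) > 0 \}, \qquad N_1(\nu) = \#\{ \alpha : \deg \alpha = 1,\ (\nu,\alpha) > 0 \} . \]
Then $Y(\nu)$ has codimension $N(\nu)$. At each of its points, the image of the Griffiths distribution in the normal space has dimension $N_1(\nu)$. If $\nu = \sum \nu_i$ with $\nu_i \in \mathbb{R}\Phi_i$, then $Y(\nu)$ is a product of subvarieties of the $\D_i$ of codimensions $N(\nu_i)$.

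\begin{prop}
\label{transv}
If $\nu \in \mathbb{R}\Phi_i$ and $N(\nu) > N_1(\nu)$, then $N_1(\nu) \geq d_i$.
\end{prop}

\begin{proof}
Regard $Y = Y(\nu)$ as a subvariety of $\D_i$. Shrink $B$ so that $\psi_i$ is a submersion onto a manifold $P$ of dimension $d_i$. The manifold $I = \{ (x,g) \in P \times G_i : x \in gY \}$ submerses onto $P$. On a non-empty open subset of $I$ the projection to $G_i$ has constant rank. There its fibres are manifolds with tangent spaces $T_x P \cap T_x(gY)$, and by Griffiths transversality these have codimension at most $N_1(\nu)$ in $P$.

Suppose $N_1(\nu) < d_i$. Then through each point of some open subset of $B$ passes a connected submanifold $A \subset \psi_i^{-1}(gY)$, of codimension at most $N_1(\nu) < \codim Y$, on which $\psi_i$ is not constant. Apply Theorem \ref{AS} to $\fh_i$ and the closure of $gY$. It places $A$ in a subvariety which is exceptional for $\fh_i$, and which is moving for $\fh_i$ by the theorem of the fixed part. By Lemma \ref{countable}, countably many proper subvarieties now cover an open subset of $B$. This is impossible.
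\end{proof}

\subsection{Consequences for Roots}

Fix $i$ and write $d = d_i$. Since $\fh_i$ is $\Q$-simple, the irreducible components of $\Phi_i$ are isomorphic. Let $h$ be their Coxeter number. We write $\mathsf{W}$ for the Weyl group, $\len$ for its length function and $w_0$ for its longest element.

\begin{lem}
\label{height}
A root $\beta \in \Phi_i$ of degree at least two has height at least $d+1$. In particular, simple roots have degree $0$ or $1$.
\end{lem}

\begin{proof}
Every non-simple positive root is lowered in height by some simple reflection. So there is $w$ with $\len w \leq \hgt \beta$ and $w^{-1}\beta < 0$. Take $\nu = -w\rho$, with $\rho$ the half sum of the positive roots of $\Phi_i$. Exactly $\len w$ positive roots pair positively with $\nu$, and $\beta$ is one of them. Hence $\hgt \beta \geq N(\nu) > N_1(\nu) \geq d$ by Proposition \ref{transv}.
\end{proof}

The last assertion of Lemma \ref{height} is known; see \cite{Rob, BKU}. Part (a) of the next lemma is a form of the argument behind the level criterion of \cite{BKU}.

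\begin{lem}
\label{span}
Let $\Psi$ be a component of $\Phi_i$ containing a root of degree at least three.
\begin{itemize}
\item[(a)] The roots of $\Psi$ of degree at least two span $\mathbb{R}\Psi$.
\item[(b)] We have $2d \leq h-2$.
\end{itemize}
\end{lem}

\begin{proof}
Call a simple root \emph{marked} if it has degree one. Recall that the simple roots along a path in the Dynkin diagram add up to a root.

(a) Let $U$ be the span in question. The highest root is reached from a simple root by adding simple roots one at a time, through roots. The step from degree two to degree three gives a marked root $\alpha \in U$. Among the simple roots lying in $U$, let $J$ be the connected component containing $\alpha$. Suppose $\beta \notin J$ is adjacent to $J$. If $\beta$ is unmarked, its reflection preserves $U$ and moves an element of $J$, so $\beta \in U$. If $\beta$ is marked, the path from $\alpha$ to $\beta$ gives a root of degree at least two, and again $\beta \in U$. Both conclusions contradict the choice of $J$, so $J$ is the whole diagram.

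(b) By Lemma \ref{height} it suffices to find a root of degree at least two and height at most $h/2$. In type $A_m$ we have $h = m+1$, and there are at least three marked nodes. The paths from the middle one of three to the other two have at most $m+1$ nodes in total, so one of them gives such a root. In every other type each path has at most $h/2$ nodes, which settles the case of two or more marked nodes.

It remains to treat a single marked node whose coefficient in the highest root is at least three. In Bourbaki's numbering \cite{Bou}, the following roots have coefficient at least two at that node.
\[
\begin{array}{c|c|c|c|c}
\text{type} & \text{marked node} & \text{root} & \text{height} & h/2 \\ \hline
G_2 & 1 & 2\alpha_1 + \alpha_2 & 3 & 3 \\
F_4 & 2,3 & \alpha_1 + 2\alpha_2 + 2\alpha_3 & 5 & 6 \\
E_6 & 4 & \text{highest root of } D_4 & 5 & 6 \\
E_7 & 3,4,5 & \text{highest root of one of the two } D_5 & 7 & 9 \\
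E_8 & 2, \dots, 7 & \text{highest root of } E_6 \text{ or } D_7 & 11 & 15
\end{array}
\]
This proves (b).
\end{proof}

We will twice use the following observation. A non-zero $\nu$ is a positive combination of fundamental weights $\nu_j$ for a Weyl chamber whose closure contains $\nu$. If $(\nu_j, \alpha) > 0$ then $(\nu,\alpha) > 0$, and so
\begin{equation}
\label{fund}
N(\nu_j) \leq N(\nu) .
\end{equation}

\begin{lem}
\label{strict}
Let $\Psi$ be as in Lemma \ref{span}. If $0 \neq \nu \in \mathbb{R}\Psi$ and $N(\nu) \leq d$, then $\deg \nu < 0$.
\end{lem}

\begin{proof}
By (\ref{fund}) we may assume $\nu$ is a fundamental weight for some chamber. The sum of the roots $\alpha$ with $(\nu,\alpha) > 0$ is fixed by the stabilizer of $\nu$ and pairs positively with $\nu$. It therefore equals $c\nu$ with $c > 0$.

Since $N(\nu) \leq d$, Proposition \ref{transv} gives $N(\nu) = N_1(\nu)$. So no root of degree at least two pairs positively with $\nu$. By Lemma \ref{span}(a), one of them pairs negatively. Proposition \ref{transv} for $-\nu$ now gives $N(-\nu) \geq d+1$. Hence
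\[ c \deg \nu = \sum_{(\nu,\alpha) > 0} \deg \alpha \leq N_1(\nu) - N(-\nu) < 0 . \qedhere \]
\end{proof}

The next lemma handles the components of low level. The statement about the Bruhat order in its proof is a weak form of the results on effective good divisibility in \cite{MOS, HLL}. We include a direct argument.

\begin{lem}
\label{weak}
Let $\Psi$ be any component of $\Phi_i$, and let $\nu, \nu' \in \mathbb{R}\Psi$ with $-\nu' \in \mathsf{W}\nu$. If $N(\nu) + N(\nu') \leq h-2$, then $\deg \nu + \deg \nu' \leq 0$.
\end{lem}

\begin{proof}
We work in the Weyl group of $\Psi$. Reflections in roots of degree zero preserve $\deg$ and $N$. We may thus assume that $\nu$ and $\nu'$ pair non-positively with the positive roots of degree zero. Then $\nu = u\lambda$ and $-\nu' = u'w_0\lambda$, with $\lambda$ antidominant, $\len u = N(\nu)$ and $\len u' = N(\nu')$. If $x \leq y$ in the Bruhat order, then $y\lambda - x\lambda$ is a non-negative combination of positive roots. So it suffices to show that $u \leq u'w_0$.

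Colour the Dynkin diagram with two colours, odd and even, so that adjacent nodes differ. Let $c_1$ and $c_2$ be the products of the simple reflections of each colour. Put $p_m = c_1c_2c_1\cdots$ and $p'_m = c_2c_1c_2\cdots$, each with $m$ factors. Both $p_h$ and $p'_h$ are reduced expressions for $w_0$ \cite[Ch.~V, \S6, Ex.~2]{Bou}.

We claim that $\len u \leq m < h$ implies $u \leq p_{m+1}$. Take a reduced word for $u$. Going from left to right, label each letter by the least positive integer which has the parity of its colour and exceeds the labels of all earlier adjacent letters. By induction the $t$-th letter has label at most $t+1$. Two occurrences of the same letter are separated by an adjacent one, so they get different labels. Sorting the word by labels only exchanges commuting letters, and it exhibits $u$ as a subword of $p_{m+1}$. This proves the claim, and the same holds for $p'_{m+1}$.

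Take $m = \len u$ and $m' = h-2-m \geq \len u'$. Then $(p'_{m'+1})^{-1}p_{m+1}$ is an alternating product of $h$ factors, so it equals $w_0$. Multiplication by $w_0$ reverses the Bruhat order, and therefore $u \leq p_{m+1} = p'_{m'+1}w_0 \leq u'w_0$.
\end{proof}

\section{Jets and Exceptional Intersections}
\label{jets}

From here to the end of \S\ref{finite} we assume the hypotheses of Theorem \ref{several} or of Theorem \ref{abelian}. In the second case we take $q_1 = q$. Let $\cV$ be the finite set of isomorphism classes of irreducible constituents of the $G$-module $\End(\fh_\C)$. It is closed under duality.

\subsection{Flat Vectors in the Hodge Filtration}

\begin{prop}
\label{bounds}
There are simple ideals $\fg_i \subset \fh_{i,\C}$, and integers $a(V)$ for $V \in \cV$, with the following properties.
\begin{itemize}
\item[(i)] We have $a(V) + a(V^*) \leq 0$. The inequality is strict if some $\fg_i$ acts non-trivially on $V$.
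\item[(ii)] For $0 \neq v \in V$, put $Y_v = \{ F \in \D : v \in F^{a(V)+1}V \}$. Every irreducible component of $\psi^{-1}(Y_v)$ on which no $q_i$ is constant lies in an exceptional subvariety.
\end{itemize}
\end{prop}

\begin{proof}
Let $v_0 \in V$ be a highest weight vector. The orbit of $[v_0]$ is the unique closed orbit in $\mathbb{P}(V)$. Whatever the value of $a(V)$, the variety $Y_{v_0}$ is stable under the parabolic subgroup fixing $[v_0]$. By the Bruhat decomposition,
\begin{equation}
\label{cells}
Y_{v_0} \text{ is a finite union of translates of } Y(\nu), \text{ with } \nu \text{ extremal in } V \text{ and } \deg \nu > a(V) .
\end{equation}
Here an extremal weight is a Weyl conjugate of the highest weight.

\step{The Integers in Level at Least Three} Take $\fg_i$ to be a factor of level at least three, and define
\[ a(V) = \max \{ \deg \nu : \nu \text{ an extremal weight of } V \text{ with } N(\nu_i) \leq d_i \text{ for all } i \} . \]
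The set is non-empty, since the lowest weight has $N = 0$. Let $\nu$ and $\nu'$ attain $a(V)$ and $a(V^*)$. Then $-\nu' \in \mathsf{W}\nu$. By Lemmas \ref{span}(b) and \ref{weak}, each irreducible component of $\Phi$ contributes at most zero to $\deg \nu + \deg \nu'$. If $\fg_i$ acts non-trivially, its contribution is negative by Lemma \ref{strict}. This proves (i).

\step{Reduction to a Transverse Intersection} A component $A$ of $\psi^{-1}(Y_v)$ is a component of $\psi^{-1}(Y)$ for some irreducible component $Y$ of $Y_v$. By Theorem \ref{AS} it suffices to rule out $\codim A \geq \codim Y$, so assume this inequality.

The map $B \times G \to \D$ given by $(s,g) \mapsto g^{-1}\psi(s)$ is a submersion. The inverse image $I$ of $Y$ therefore has pure codimension $\codim Y$. At $(s,1)$, with $s$ a general point of $A$, the fibre of $I \to G$ has dimension at most $\dim I - \dim G$. By semicontinuity the same holds nearby. Hence $I \to G$ is a submersion at some point $(s',g)$ lying over the smooth locus of $Y$. This says that $\psi$ is transverse to $gY$ at $s'$.

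Choose closed irreducible algebraic subvarieties $C_i \subset \D_i$ of dimension $d_i$, smooth at $\psi_i(s')$, whose tangent spaces there contain the image of $d\psi_i$. Then $C = \prod C_i$ meets $gY$ transversally at $\psi(s')$. Consequently $C$ meets $g'Y \subset Y_{g'v}$ for all $g'$ near $g$.

\step{Degenerating the Vector} The set of $[v'] \in \mathbb{P}(V)$ for which $Y_{v'}$ meets $C$ is Zariski closed. By the previous step it contains the orbit of $[v]$, and hence the orbit of $[v_0]$. So every translate of $Y_{v_0}$ meets $C$. But each $\nu$ in (\ref{cells}) has $N(\nu_i) > d_i = \dim C_i$ for some $i$, by the definition of $a(V)$. A general translate of $Y(\nu)$ therefore misses $C$. This contradiction proves (ii).

\step{The Symplectic Case} Under the hypotheses of Theorem \ref{abelian}, put $\fg_1 = \fh_\C$. Let $a(V) = 0$ for trivial $V$, so that $Y_v$ is empty, and let $a(V) = -1$ otherwise. Then (i) is clear.

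In standard coordinates the roots of positive degree are the $e_j + e_{j'}$ with $j \leq j'$, and $\deg \nu$ is half the sum of the coordinates of $\nu$. We claim that $N(\nu) \geq g-1$ if $\nu \neq 0$ and $\deg \nu \geq 0$. By (\ref{fund}) we may assume that the coordinates lie in $\{0, \pm 1\}$. Suppose $m$ of them equal $1$ and $z$ of them vanish. Then $m \geq 1$ and $z \geq g - 2m$, so
\[ N(\nu) = \tfrac{1}{2}m(m+1) + mz \geq (2m-1) + z \geq g-1 . \]
By (\ref{cells}) and semicontinuity of $\dim Y_v$, every $Y_v$ has codimension at least $g-1$. On the other hand, all fibres of $\psi$ have codimension at most $d_1 \leq g-1$ at every point. A component of $\psi^{-1}(Y_v)$ on which $\psi$ is not constant thus has codimension at most $g-2$. Theorem \ref{AS} gives (ii).
\end{proof}

\subsection{Spreading Out}

Let $(\cH, F^\bullet, \nabla)$ be the de Rham realization of $\V$. The Gauss--Manin connection is regular, so $\fh$ corresponds to an algebraic flat subbundle $\cG \subset \End \cH$ on $S_\C$, and similarly for the ideals of $\fh_\C$. The trace form splits off $\cG$ as a direct summand. Thus $\cU = \End \cG$ is a direct summand of $\cH^{2,2}$. Let
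\[ \cU = \bigoplus_{V \in \cV} \cU_V \]
be its isotypic decomposition. These decompositions respect the Hodge filtration, which on $\cU$ is induced by a cocharacter of $G$. We enlarge $R$ so that they are all defined over $R$, as decompositions of filtered vector bundles with connection.

The proof of the next proposition follows the constructibility argument of \cite[\S5]{Urb}.

\begin{prop}
\label{spread}
After enlarging $R$ there is a closed subscheme $E \subset S$, with $E_\C$ a finite union of moving exceptional subvarieties, for which the following holds. Let $Z$ be a smooth irreducible $k$-variety with a map to $S_k$ which does not factor through $E_k$, and suppose $d(q_i|_Z) \neq 0$ for all $i$. Then no non-zero horizontal section of $\cU_V|_Z$ lies in $F^{a(V)+1}$.
\end{prop}

\begin{proof}
For $r \geq 1$, consider triples $(V,\gamma,v)$, where $V \in \cV$, where $\gamma : \Spec k[t]/(t^{r+1}) \to S$ is a jet, and where $v$ is a section of $\gamma^*F^{a(V)+1}\cU_V$. We require that
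\[ v(0) \neq 0, \qquad \nabla_{d/dt}\, v \equiv 0 \bmod t^r, \qquad q_i \circ \gamma \text{ is non-constant modulo } t^2 \text{ for all } i . \]
Such triples are the $k$-points of an $R$-scheme of finite type, namely a locally closed subscheme of a finite union of vector bundles over the jet scheme of $S$. Its image $\Sigma_r \subset S$ under $\gamma \mapsto \gamma(0)$ is constructible, and $\Sigma_{r+1} \subset \Sigma_r$.

Suppose $s \in \bigcap_r \Sigma_r(\C)$. A countable inverse system of non-empty constructible subsets of complex varieties has non-empty limit. We therefore obtain a formal arc $\gamma$ at $s$, with no $q_i \circ \gamma$ constant, and a non-zero horizontal section of $\gamma^*F^{a(V)+1}\cU_V$ for some $V$. In a flat frame this section is a constant vector in a sum of copies of $V$. Let $v \in V$ be one of its non-zero components. Then $\gamma$ factors through $\psi^{-1}(Y_v)$, and hence through an irreducible component of it. By Proposition \ref{bounds}(ii) and (\ref{P}), the point $s$ lies in a moving exceptional subvariety.

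The Zariski closures of the $\Sigma_r(\C)$ stabilize, say from $r = r_0$ on. On each irreducible component of the stable closure, a very general point lies in every $\Sigma_r(\C)$. That component is therefore contained in one of the countably many subvarieties of Lemma \ref{countable}. Let $E_\C$ be the union of the finitely many subvarieties so obtained, and $E$ its closure. The constructible set $\Sigma_{r_0} \setminus E$ has empty complex fibre, so it is empty after enlarging $R$.

Now suppose that $Z$ carries a non-zero horizontal section $v$ of $F^{a(V)+1}\cU_V$. Choose a point of $Z$ outside the inverse image of $E_k$, at which $v$ and all the $d(q_i|_Z)$ are non-zero. Choose a tangent vector there which no $dq_i$ kills. As $Z$ is smooth, this vector extends to an $r_0$-jet. We obtain a point of $\Sigma_{r_0} \setminus E$, a contradiction.
\end{proof}

\section{Recollections from $\ell$-adic and Crystalline Cohomology}
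\label{recoll}

\subsection{Specialization}

\begin{lem}
\label{special}
For the $\ell$-adic cohomology of smooth projective families, the following hold.
\begin{itemize}
\item[(a)] If $Z \to Y$ is a map of irreducible $k$-varieties, then $\bH_Z$ is conjugate to a subgroup of $\bH_Y$. If the map is dominant, the two groups are conjugate.
\item[(b)] Let $Y$ be of finite type over $R$, with $Y_\C$ irreducible. After an enlargement of $R$ independent of $\ell$, each $Y_k$ is irreducible, and the geometric monodromy groups of its smooth locus and that of $Y_\C$ agree.
\item[(c)] In a smooth family with geometrically connected fibres over a normal connected Noetherian $\Z[1/\ell]$-scheme, the geometric monodromy group of any fibre is conjugate to a subgroup of that of the generic fibre.
\end{itemize}
\end{lem}

\begin{proof}
For (a), pull back to the normalization of $Y$, and use that a dominant map of normal varieties has open image on fundamental groups. For (b), spread out a normal crossings compactification of the smooth locus. The sheaves are tame along the boundary because $R$ has generic characteristic zero, so the specialization theorem for tame fundamental groups applies \cite[Exp.~XIII, \S2]{SGA1}. Part (c) is \cite[Thm.~8.18.2]{Kat}.
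\end{proof}

\subsection{Coefficient Objects}

Let $Y$ be a smooth geometrically connected variety over a finite field $\kappa$ of characteristic $p$. In this subsection and in \S\ref{finite} we allow $\ell = p$. A \emph{coefficient object} on $Y$ is a lisse Weil $\overline{\Q}_\ell$-sheaf if $\ell \neq p$, and an overconvergent $F$-isocrystal with coefficients in $\overline{\Q}_p$ if $\ell = p$. Its \emph{Frobenius polynomials} are the characteristic polynomials of Frobenius at the closed points. Two objects are \emph{companions} if these polynomials have algebraic coefficients and agree, under a chosen identification of the algebraic numbers in the two coefficient fields.

The following results are due to Deligne, Crew, Lafforgue, Drinfeld, Tsuzuki, Abe, Abe--Esnault and Kedlaya. See \cite[\S3]{DA} and \cite{Ked22}, and for the existence of companions in particular \cite[Thm.~1.3]{Ked22}.

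\begin{thm}
\label{coeff}
\leavevmode
\begin{itemize}
\item[(a)] A pure coefficient object is geometrically semisimple. Pure companions have spaces of geometric global sections of the same dimension.
\item[(b)] A semisimple coefficient object is determined by its Frobenius polynomials. An irreducible one with algebraic Frobenius polynomials has an irreducible $\ell$-adic companion, for every $\ell \neq p$ and every identification of algebraic numbers.
\item[(c)] The geometric monodromy group of a coefficient object becomes connected on some connected finite \'etale cover.
\end{itemize}
\end{thm}

\subsection{Frobenius and the Hodge Filtration}

Enlarge $R$ so that it is smooth over $\Z$, the sheaves $R^jf_*\Omega^i_{X/S}$ are locally free, the Hodge spectral sequence degenerates, and the Lefschetz decomposition is defined over $R$. Fix a homomorphism $R \to \kappa$ to a finite field, and put $W = W(\kappa)$ and $K = W[1/p]$. The lifts $R \to W$ form a $p$-adic polydisc, on which each non-zero element of $R$ has a nowhere dense zero set. By Baire's theorem we may choose an injective lift.

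Since $f$ lifts to $W$, the Gauss--Manin connection on $S_K$ defines an overconvergent $F$-isocrystal $\cH^\dagger$ on $S_\kappa$, whose fibres are the crystalline cohomology groups with their Frobenius $\varphi$. This is \cite[Thm.~5]{Ber}; see also \cite{Tsu, Laz}. We write $\V_\ell$ for the $\ell$-adic realization on $S_\kappa$, with $\V_p$ given by $\cH^\dagger$. By \cite{KM} the $\V_\ell$ are companions with rational Frobenius polynomials, and their summands are pure.

Let $z \in S(\overline{\kappa})$, and let $L$ be the fibre of $\cH$ at a lift of $z$ to $W(\overline{\kappa})$. This is the crystalline cohomology lattice at $z$. Mazur's theorem \cite{Maz} says that $F^m(L/p)$ is the image of $L \cap \varphi^{-1}(p^mL)$. By the theory of elementary divisors, $L$ has a basis $e_j$ such that the $p^{-m_j}\varphi(e_j)$ form a basis, for suitable integers $m_j$. Then $F^m(L/p)$ is spanned by the $e_j$ with $m_j \geq m$. The existence of such a basis passes to duals and tensor products. Hence, for every $m \in \Z$,
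\begin{equation}
\label{mazur}
v \in L^{a,b} \text{ and } \varphi(v) \in p^mL^{a,b} \quad \Longrightarrow \quad v \bmod p \in F^m .
\end{equation}

\begin{lem}
\label{frob}
The geometric monodromy group $H$ of $\cH^\dagger$ is the stabilizer of the algebraic horizontal tensors on $S_K$, and so is a form of $\bH_S$. The bundle $\cU$ defines an $F$-isocrystal. There is a permutation $\pi$ of $\cV$, commuting with duality, such that $\varphi$ carries $\cU_V$ to $\cU_{\pi V}$.
\end{lem}

\begin{proof}
Algebraic horizontal sections of $\cH^{a,b}$ on $S_K$ are overconvergent. Because $R \to W$ is injective, they form a space of dimension $\dim (\V^{a,b})^{\bH_S}$. By Lemma \ref{special}(b) and Theorem \ref{coeff}(a), the space of overconvergent horizontal sections has the same dimension. So the two spaces agree. A reductive group is determined by its invariant tensors, which gives the first claim.

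The horizontal tensors are stable under $\varphi$. Hence so are their annihilator $\cG$, its orthogonal complement, and $\cU$. Now $\varphi$ acts as a semilinear automorphism of the algebra of horizontal endomorphisms of $\cU$. It permutes the primitive central idempotents, which are the projectors onto the $\cU_V$. Finally, $\varphi$ respects the trace form on $\cU$, and this form identifies $\cU_{V^*}$ with the dual of $\cU_V$.
\end{proof}

\section{Monodromy over Finite Fields}
\label{finite}

Let $Z$ be a smooth, affine, geometrically connected $\kappa$-variety with a map to $S_\kappa$. Suppose that this map does not factor through the subscheme $E$ of Proposition \ref{spread}, and that $d(q_i|_Z) \neq 0$ for all $i$. For each prime $\ell$, let $M_\ell \subset H_\ell$ be the geometric monodromy groups of $\V_\ell$ on $Z$ and on $S_\kappa$. They are reductive by Theorem \ref{coeff}(a), and every $H_\ell$ is a form of $\bH_S$.

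\begin{thm}
\label{finitethm}
We have $M_\ell = H_\ell$ for every prime $\ell$, including $\ell = p$.
\end{thm}

We are free to enlarge $\kappa$ and to replace $Z$ by a finite \'etale cover. So we assume that $Z$ has a rational point and, by Theorem \ref{coeff}(c), that $M_p$ is connected. We keep the names $\fh$, $\fg_i$ and $V$ for the corresponding objects in the fibre at this point.

\begin{lem}
\label{slopes}
The Lie algebra $\fm$ of $M_p$ contains every $\fg_i$.
\end{lem}

\begin{proof}
Choose a smooth affine formal $W$-scheme $\mathfrak{Z}$ lifting $Z$, and lift the map to $S$. Let $\Lambda_V$ be the finite-dimensional $K$-space of overconvergent horizontal sections of $\cU_V$ over $Z$. It embeds in $\Gamma(\mathfrak{Z}, \cU_V)[1/p]$. For $v \neq 0$ in $\Lambda_V$, let $\ord v$ be the largest $m$ with $v \in p^m\Gamma(\mathfrak{Z}, \cU_V)$. By Lemma \ref{frob}, Frobenius gives semilinear bijections $\varphi : \Lambda_V \to \Lambda_{\pi V}$.

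\step{Bounding Slopes} We claim that
\begin{equation}
\label{ordineq}
\ord \varphi(v) \leq \ord v + a(V) \qquad \text{for all } 0 \neq v \in \Lambda_V .
\end{equation}
We may scale $v$ so that $\ord v = 0$. Its reduction $\bar{v}$ is then a non-zero horizontal section of $\cU_V|_Z$. Suppose $\ord \varphi(v) \geq a(V)+1$. Restriction to a point commutes with Frobenius, so (\ref{mazur}) shows that $\bar{v}$ lies in $F^{a(V)+1}$ at every point of $Z(\overline{\kappa})$. This contradicts Proposition \ref{spread}.

\step{Using Duality} Next we show that $\Lambda_V = 0$ if some $\fg_i$ acts non-trivially on $V$. Otherwise, since $M_p$ is reductive, there are $v \in \Lambda_V$ and $v' \in \Lambda_{V^*}$ whose pairing under the trace form is $1$. Let $m$ be the order of $\pi$. Sum (\ref{ordineq}) over $m$ steps and use Proposition \ref{bounds}(i). The result is that applying $\varphi^m$ to a pair of non-zero elements of $\Lambda_V$ and $\Lambda_{V^*}$ lowers the sum of their orders by at least one. Therefore
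\[ \ord \varphi^{-jm}(v) + \ord \varphi^{-jm}(v') \geq \ord v + \ord v' + j \qquad \text{for all } j \geq 0 . \]
But $\varphi^{-jm}(v)$ and $\varphi^{-jm}(v')$ still pair to $1$, so the left side is at most zero. This is a contradiction for large $j$.

\step{Finishing Up} We have shown that every $M_p$-invariant element of $\End(\fh)$ is annihilated by $\fg_i$. Apply this to an $M_p$-equivariant projector of $\fh$ onto $\fm$. It follows that $\fg_i$ normalizes $\fm$, so $\fg_i \cap \fm$ is an ideal of $\fg_i$. If this ideal were zero, $\fm$ would commute with $\fg_i$. The elements of $\operatorname{ad} \fg_i \subset \End(\fh)$ would then be $M_p$-invariant, although $\fg_i$ does not annihilate them. Hence $\fg_i \subset \fm$.
\end{proof}

If every $\fh_i$ is absolutely simple, this already gives $M_p = H_p$. In general we need to pass from $\fg_i$ to its conjugates. The idea of comparing monodromy groups through companions and representation semirings comes from \cite{Chi, Dri}.

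\begin{lem}
\label{conjugates}
Suppose $\fh_i$ is the monodromy algebra of a summand $\V'$ of $\V$. Then $\fm$ contains $\fh_i$.
\end{lem}

\begin{proof}
Fix embeddings $\overline{\Q} \subset \overline{\Q}_\ell$, and put $\Gamma = \operatorname{Gal}(\overline{\Q}/\Q)$.

\step{An Action on Representations} Let $\mathcal{I}_\ell$ be the set of irreducible subquotients of the objects $\V_\ell^{a,b}$ on $S_\kappa$, each identified with its system of Frobenius polynomials. The polynomials of $\V_\ell^{a,b}$ are rational and independent of $\ell$. By Theorem \ref{coeff}(b), the set $\mathcal{I}_\ell$ is therefore independent of $\ell$ and stable under $\Gamma$. The orbits are finite, so the action is continuous.

The outer automorphism group of $H_\ell$ is finite, of order independent of $\ell$. After enlarging $\kappa$, Frobenius thus acts on every $H_\ell$ by an inner automorphism. The members of $\mathcal{I}_\ell$ are then geometrically irreducible. The set $\Irr$ of irreducible representations of $H_\ell$ is the quotient of $\mathcal{I}_\ell$ which identifies $\mathcal{E}$ and $\mathcal{E}'$ when $\mathcal{E}^* \otimes \mathcal{E}'$ has a non-zero geometric global section.

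By Theorem \ref{coeff}(a), applied on $S_\kappa$ and on $Z$, the set $\Irr$ is independent of $\ell$ and inherits an action of $\Gamma$. For the same reason, each of the following is independent of $\ell$ and preserved by $\Gamma$: duality, the multiplicities in tensor products, the set of constituents of $\V'_\ell$, and the function $V \mapsto \dim V^{M_\ell}$.

\step{An Action on Factors} Consider the subsets of $\Irr$ which contain a non-trivial representation and are closed under duals and under constituents of tensor products. The minimal ones consist of the representations of a simple adjoint quotient of $H_\ell$, so they correspond to the simple factors. A factor acts non-trivially on $V \in \Irr$ exactly when $V \otimes V^*$ contains a non-trivial member of the corresponding subset. Hence the set $\Omega$ of factors acting non-trivially on $\V'_\ell$ is a finite $\Gamma$-set independent of $\ell$.

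Since $M_\ell$ is reductive, $H_\ell/M_\ell$ is affine. So a factor lies in $M_\ell$ exactly when it acts trivially on every $V \in \Irr$ with $V^{M_\ell} \neq 0$. The factors in $\Omega$ with this property thus form a $\Gamma$-stable subset independent of $\ell$. It is non-empty by Lemma \ref{slopes}. It remains to show that $\Gamma$ is transitive on $\Omega$.

\step{Transitivity} Let $\Omega'$ be the set of simple factors of $\fh_i \otimes \overline{\Q}$, with its usual action of $\Gamma$. This action is transitive because $\fh_i$ is $\Q$-simple. Let $\ell \neq p$. The sheaf $\V_\ell$ is defined over $\Q_\ell$, and by Lemma \ref{special}(b) its geometric monodromy group is $\bH_S \otimes \Q_\ell$. An element of $\operatorname{Gal}(\overline{\Q}_\ell/\Q_\ell)$ acts on $\mathcal{I}_\ell$ by conjugating coefficients. So $\Omega$ and $\Omega'$ are isomorphic as sets with an action of the decomposition group at $\ell$. By Chebotarev's theorem they have the same permutation character on $\Gamma$. They therefore have the same number of orbits, namely one.
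\end{proof}

\begin{proof}[Proof of Theorem \ref{finitethm}]
Lemmas \ref{slopes} and \ref{conjugates} give $M_p = H_p$. By Theorem \ref{coeff}(a), the groups $M_\ell$ and $H_\ell$ then have the same invariants in every $\V_\ell^{a,b}$. Both are reductive, so they are equal.
\end{proof}

\section{Applications}

\subsection{Proof of Theorem \ref{several}}

We prove the conclusion of Theorem \ref{several} both under its own hypotheses and under those of Theorem \ref{abelian}. By Lemma \ref{special}(a), the statement is unaffected by passing to a finite \'etale cover of $S$. We may thus assume that the monodromy has connected Zariski closure. Let $E$ be as in Proposition \ref{spread}.

The components of $E_\C$ are exceptional. By Lemma \ref{special}(b), after enlarging $R$ the same is true of the components of every $E_k$. By Lemma \ref{special}(a), every irreducible subvariety of $E_k$ is exceptional.

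Conversely, let $Z \subset S_k$ be smooth and irreducible, with $Z \not\subset E_k$ and all $d(q_i|_Z) \neq 0$. After shrinking, $Z$ is affine and disjoint from $E_k$, and the $d(q_i|_Z)$ vanish nowhere. Spread $Z$ out, with these properties and with geometrically connected fibres, over a normal finitely generated $R[1/\ell]$-subalgebra of $k$. A closed fibre is a variety over a finite field, and by Theorem \ref{finitethm} it is not exceptional. By Lemma \ref{special}(c), neither is $Z$.

Finally take $k = \C$, where a non-constant map has non-zero differential. We find that every moving exceptional subvariety lies in $E_\C$. As $E_\C$ is a finite union of such subvarieties, it is the set described in the theorem. It is proper because $S_\C$ is not exceptional. \qed

\subsection{Proof of Theorems \ref{main} and \ref{abelian}}

Apply the result just proved with $n = 1$ and $q_1 = q$. What remains is to show that an exceptional $Z \subset S_k$ with $\dim q(Z) > 0$ lies in $E_k$ even when $d(q|_Z) = 0$.

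\step{Dependence on the Period Image} We claim that, after enlarging $R$, irreducible subvarieties $Z, Z' \subset S_k$ whose images under $q$ have the same closure satisfy $\dim \bH_Z = \dim \bH_{Z'}$.

On an irreducible component $Y$ of $(S \times_T S)_\C$, the two pullbacks of $\V$ have isomorphic Hodge structures at every point. At a Hodge generic point the connected monodromy group $\bH_Y$ of their sum lies in the Mumford--Tate group, so it fixes such an isomorphism. Both projections of $\bH_Y$ are therefore injective. By Lemma \ref{special}(b) and (a), the same holds for every irreducible subvariety of $(S \times_T S)_k$. The claim follows by applying this to a component $Z''$ of $Z' \times_T Z$ which dominates both factors.

\step{Choosing a Separable Model} By generic smoothness and Noetherian induction, there are finitely many locally closed subvarieties $S_j \subset S_\C$ on which $q$ is unramified and whose images cover $q(S_\C)$. After enlarging $R$ this holds over every $k$. Given $Z$, we can therefore find a smooth irreducible $Z'$ in some $S_{j,k}$ with the same image closure as $Z$. Then $d(q|_{Z'}) \neq 0$, and $Z'$ is exceptional by the first step. Hence $Z' \subset E_k$.

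\step{Finishing Up} Let $Y$ be an irreducible component of $(E \times_T S)_\C$ whose map to $T$ is not constant. Its first projection is exceptional. By the first step, so is its second projection, which therefore lies in $E_\C$. After enlarging $R$ this holds over every $k$. Now $Z''$ lies in $(E \times_T S)_k$ and has non-constant map to $T$. Its second projection is dense in $Z$, so $Z \subset E_k$. \qed

\subsection{Results on Algebraic Cycle Loci}

\begin{proof}[Proof of Corollary \ref{cycles}]
By Theorem \ref{main}, the connected $\ell$-adic monodromy group of $Z$ is all of $\bH_S$. The class of a family of cycles over $Z$ is invariant under this group.

For the second statement we may pass to the finite \'etale cover used above, and descend $Z$ to a finite field. By Theorem \ref{coeff}(a) and Lemma \ref{frob}, the overconvergent geometric monodromy group of $Z$ is then the de Rham form $H$ of $\bH_S$. A crystalline section on which Frobenius acts by a power of $p$ is overconvergent, by Kedlaya's full faithfulness theorem \cite{Ked04}. Rigid cohomology commutes with extension of the base field, so the section is fixed by $H$.
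\end{proof}

\begin{proof}[Proof of Corollary \ref{hyp}]
By \cite{Bea}, the group $\bH_S$ is the full symplectic or special orthogonal group. It is simple, since $\mathfrak{so}_4$ admits no such variation of level three by Lemma \ref{height}. The map $q$ is $\mathrm{PGL}_{j+2}$-invariant and the stabilizers are finite. By the infinitesimal Torelli theorem \cite{Gri}, the fibres of $q$ have the same dimension as the orbits. These facts persist for large $p$, so an irreducible subvariety is contracted by $q$ exactly when it lies in an orbit. Now apply Theorem \ref{main} and the remark following it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{products}]
The projections satisfy (\ref{P}) because the period maps are quasi-finite. So Theorem \ref{several} applies, and $E_\C$ is defined over $\Q$ as in the remark after Theorem \ref{main}. Each family is defined over the prime field, so pulling back by $\Fr_i$ does not change its $\ell$-adic cohomology sheaf up to isomorphism. The partial Frobenius twists of the components of $E_k$ are therefore exceptional, and so are their subvarieties.

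Conversely, let $Z$ be exceptional, with non-constant projections $c_i$. We may assume that $Z$ is smooth. A map from $Z$ to $S_{i,k}$ with zero differential factors through $\Fr_i$, and a non-constant map can do so only finitely many times. Hence $c_i = \Fr_i^{m_i} \circ c_i'$ with $dc_i' \neq 0$. The image of $(c_1', \dots, c_n')$ has the same connected monodromy as $Z$, and on it every $dq_i$ is non-zero. By Theorem \ref{several} this image lies in $E_k$, which gives the required inclusion.
\end{proof}

\end{document}
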